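\documentclass{amsart}
\usepackage{amssymb}

\title{A direct proof that the pentagon implies the hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ph}{\varphi}

\begin{document}

\begin{abstract}
We give a short elementary proof of Furusho's theorem that Drinfel'd's
hexagon equations follow from the pentagon equation. It uses no existence
or extension theorem for associators and no Grothendieck-Teichm\"uller group.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Associators arose in Drinfel'd's work on quasi-Hopf algebras \cite{Dr}.
They are the group-like series in two non-commuting variables which solve
one pentagon equation and two hexagon equations. Furusho \cite{F}
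discovered that the hexagon equations are redundant. The aim of this paper
is to prove his theorem by a direct computation.

We use the following notation. Let $k$ be a field of characteristic $0$
with algebraic closure $\bar k$. A series
$\ph\in U\mathfrak F_2=k\langle\langle X,Y\rangle\rangle$ is
{\it group-like} if it has constant term $1$ and
$\Delta\ph=\ph\otimes\ph$, where $X$ and $Y$ are primitive; equivalently,
$\log\ph$ is a Lie series. We write $c_2(\ph)$ for the coefficient of $XY$
in $\ph$. The completed graded Lie algebra $\mathfrak a_4$ has generators
$t_{pq}=t_{qp}$ of degree $1$ ($1\leqslant p\neq q\leqslant 4$) and relations
$$
[t_{pq},t_{pr}+t_{qr}]=0,\qquad [t_{pq},t_{rs}]=0
\qquad (p,q,r,s\text{ distinct}).
$$
Its completed enveloping algebra is $U\mathfrak a_4$. A congruence
mod $\deg n$ ignores all terms of degree $\geqslant n$.

\begin{thm}[Furusho]\label{M}
Let $\ph\in U\mathfrak F_2$ be a group-like solution of the pentagon equation
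\begin{multline}\label{pentagon}
\ph(t_{12},t_{23}+t_{24})\,\ph(t_{13}+t_{23},t_{34})\\
=\ph(t_{23},t_{34})\,\ph(t_{12}+t_{13},t_{24}+t_{34})\,\ph(t_{12},t_{23}).
\end{multline}
For $\mu\in\bar k$, each of the hexagon equations
\begin{align}
e^{\mu(t_{13}+t_{23})/2}&=
\ph(t_{13},t_{12})\,e^{\mu t_{13}/2}\,\ph(t_{13},t_{23})^{-1}
e^{\mu t_{23}/2}\,\ph(t_{12},t_{23}),\label{hexagon}\\
e^{\mu(t_{12}+t_{13})/2}&=
\ph(t_{23},t_{13})^{-1}e^{\mu t_{13}/2}\,\ph(t_{12},t_{13})\,
e^{\mu t_{12}/2}\,\ph(t_{12},t_{23})^{-1}\label{hexagon-b}
\end{align}
holds if and only if $\mu^2=24c_2(\ph)$. In particular both hold for some
$\mu\in\bar k$, which is unique up to sign.
\end{thm}

Our proof looks at the difference between the two sides of \eqref{hexagon}.
Four uses of \eqref{pentagon} show that its lowest homogeneous part $h$
satisfies the cocycle equation
\begin{equation}\label{cocycle}
h(X,Y)+h(X+Y,Z)=h(Y,Z)+h(X,Y+Z).
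\end{equation}
Four substitutions in \eqref{cocycle} give $h(2X,2Y)=3h(X,Y)-h(Y,X)$, and this
forces $h=0$ in degree $\geqslant3$. The choice of $\mu$ takes care of
degree $2$.

The earlier proofs have two stages: a statement about Lie series, and a
passage from Lie series to group-like series. In \cite{F} the second stage
uses the group $GRT_1$ and a filtration on the coordinate ring of the variety
of associators. The simplest proof known to us is that of Bar-Natan and
Dancso \cite{BD}. They compare $\ph$ with a second series, which is supplied
by the theorem that an associator modulo degree $n$ extends to one modulo
degree $n+1$. That theorem takes up much of \cite{Dr} and most of \cite{B98}.
Willwacher \cite[Appendix E]{W} gave a homological proof of the first stage.
Here we work with $\ph$ alone, and the second stage disappears. We also need
neither the 2-cycle relation $\ph(X,Y)\ph(Y,X)=1$ nor a separate treatment
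of $c_2(\ph)=0$. The statement about Lie series becomes a corollary.

The tools themselves are not new. Constraining a lowest-degree error by a
coherence polyhedron is a method of Drinfel'd and Bar-Natan
\cite{Dr,B97,B98}. In particular \cite[\S4.5]{B98} derives the
semi-classical hexagon in this way from the pentagon and the classical
hexagon. Our Lemma \ref{key} is an instance of this method. Its linearized
form, with the same four pentagons, appears in \cite[\S4]{BD}, where it is
credited to Garoufalidis. Equation \eqref{cocycle} occurs in the proof of
\cite[Proposition 5.7]{Dr}. Alekseev and Torossian \cite[\S2]{AT} solved it
for Lie series and used it, in an induction like ours, to characterize the
Campbell-Hausdorff series. What we add is the observation that these tools,
applied to the non-linear hexagon error of $\ph$, prove the whole theorem.

The same argument proves the second theorem of \cite{F}, on the equations of
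the Grothendieck-Teichm\"uller group $GT$. In \cite{F} it is deduced from
Theorem \ref{M} with the help of an auxiliary associator. Let $F_2(k)$ be the
group of group-like series, regarded as the free pro-unipotent group on
$x=e^X$ and $y=e^Y$. Let $K_4(k)$ be the unipotent completion of the pure
braid group $K_4$, with its standard generators $x_{ij}$.

\begin{thm}[Furusho]\label{GT}
Let $f=f(x,y)\in F_2(k)$ satisfy
\begin{equation}\label{GT5}
f(x_{12},x_{23}x_{24})f(x_{13}x_{23},x_{34})=
f(x_{23},x_{34})f(x_{12}x_{13},x_{24}x_{34})f(x_{12},x_{23})
\end{equation}
in $K_4(k)$. Then
\begin{equation}\label{GT2}
f(x,y)f(y,x)=1.
\end{equation}
Moreover, for $\lambda=2m+1\in\bar k$, the equation
\begin{equation}\label{GT3}
f(z,x)z^mf(y,z)y^mf(x,y)x^m=1\qquad(xyz=1)
\end{equation}
holds if and only if $\lambda^2=24c_2(f)+1$.
\end{thm}

In \S\ref{s1} we solve the cocycle equation, and in \S\ref{s2} we prove
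Theorem \ref{M}. These two sections are self-contained. In \S\ref{s3} we
carry the proof over to Theorem \ref{GT} and its pro-$l$ and pro-nilpotent
versions, using standard facts on braid groups.

\section{The cocycle equation}\label{s1}

This section contains the linear algebra needed later. Here and in
\S\ref{s2} the coefficients may lie in any commutative $\mathbf Q$-algebra
$\Lambda$. For Theorem \ref{M} take $\Lambda=\bar k$.

\begin{lem}\label{vanish}
Let $h\in\Lambda\langle X,Y\rangle$ be homogeneous of degree $n\geqslant3$,
with $h(X,X)=0$. If \eqref{cocycle} holds in $\Lambda\langle X,Y,Z\rangle$,
then $h=0$.
\end{lem}

\begin{proof}
Replace $(X,Y,Z)$ in \eqref{cocycle} by $(X,X,2Y)$, $(X,Y,Y)$, $(X,Y,X+Y)$
and $(Y,X,Y)$ in turn. This gives
\begin{align*}
h(2X,2Y)&=h(X,2Y)+h(X,X+2Y),\\
h(X,2Y)&=h(X,Y)+h(X+Y,Y),\\
h(X,X+2Y)&=h(X,Y)-h(Y,X+Y),\\
h(X+Y,Y)-h(Y,X+Y)&=h(X,Y)-h(Y,X).
\end{align*}
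The sum of these equations is $h(2X,2Y)=3h(X,Y)-h(Y,X)$, that is,
$h(Y,X)=(3-2^n)h(X,Y)$. Applying this twice we get $h=(3-2^n)^2h$.
Since $n\geqslant3$, it follows that $h=0$.
\end{proof}

We shall meet \eqref{cocycle} inside $U\mathfrak a_4$, so we need the
following well-known fact (cf.\ \cite[\S5]{Dr}).

\begin{lem}\label{free}
If $P\in\Lambda\langle\langle X_1,X_2,X_3\rangle\rangle$ and
$P(t_{14},t_{24},t_{34})=0$ in $U\mathfrak a_4$, then $P=0$.
\end{lem}

\begin{proof}
Let $t_{i4}$ act on $\Lambda\langle\langle X_1,X_2,X_3\rangle\rangle$ as the
left multiplication $L_{X_i}$. For $i,j\leqslant3$ let $t_{ij}$ act as the
derivation $d_{ij}$ which sends $X_i$ to $[X_i,X_j]$, $X_j$ to $[X_j,X_i]$
and the third variable to $0$. The relations of $\mathfrak a_4$ that involve
the index $4$ follow from $[d_{ij},L_a]=L_{d_{ij}(a)}$. The others hold
because $d_{12}+d_{13}+d_{23}=[\,\cdot\,,X_1+X_2+X_3]$ and each $d_{ij}$
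kills $X_1+X_2+X_3$. For this action $P(t_{14},t_{24},t_{34})\cdot1=P$.
\end{proof}

\section{Proof of Theorem \ref{M}}\label{s2}

Fix a group-like solution $\ph$ of \eqref{pentagon} and a scalar $\mu$.

We begin with a standard observation (cf.\ \cite[\S2]{F}). If
$\alpha X+\beta Y$ is the linear part of $\ph$, then \eqref{pentagon} in
degree $1$ says $\alpha t_{12}+\beta t_{34}=0$. So $\alpha=\beta=0$, and
$\log\ph$ is a series of brackets. Hence
$\ph\equiv1+c_2(\ph)[X,Y]$ mod $\deg3$, we have $\ph(A,B)=1$ if $[A,B]=0$, and
\begin{equation}\label{shift}
\ph(A+C,B)=\ph(A,B+C)=\ph(A,B)\quad\text{if }[A,C]=[B,C]=0.
\end{equation}

For disjoint sets of indices $I,J,L$, written without braces, put
$$
t_{I,J}=\sum_{i\in I,\ j\in J}t_{ij},\qquad
\ph_{I,J,L}=\ph(t_{I,J},t_{J,L}),\qquad R_I=e^{\mu t_{I,4}/2}.
$$
Permutations of the indices are automorphisms of $\mathfrak a_4$, so
\eqref{pentagon} gives
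\begin{equation}\tag{P}\label{P}
\ph_{p,q,rs}\,\ph_{pq,r,s}=\ph_{q,r,s}\,\ph_{p,qr,s}\,\ph_{p,q,r}
\quad\text{for }pqrs=1234,\ 1243,\ 1423,\ 4123.
\end{equation}
By the defining relations, $t_{ij}$ commutes with $t_{I,J}$ if $i$ and $j$
are both in $I$, both in $J$, or both outside $I\cup J$. Therefore
\begin{equation}\tag{C}\label{C}
[R_1,\ph_{14,2,3}]=[R_2,\ph_{1,24,3}]=[R_3,\ph_{1,2,34}]
=[R_{123},\ph_{1,2,3}]=0.
\end{equation}
For $(I,J)=(1,2)$, $(2,3)$, $(12,3)$, $(1,23)$ we define the hexagon product
and its error:
\begin{equation}\label{error}
H_{I,J}=\ph_{4,I,J}\,R_I\,\ph_{I,4,J}^{-1}\,R_J\,\ph_{I,J,4},
\qquad D_{I,J}=H_{I,J}-R_{I\cup J}.
\end{equation}

\begin{lem}\label{key}
If the four errors $D_{I,J}$ vanish mod $\deg n$, then
$$
D_{1,2}+D_{12,3}\equiv D_{2,3}+D_{1,23}\mod\deg(n+1).
$$
\end{lem}

\begin{proof}
We first prove the exact identity
\begin{equation}\label{exact}
\ph_{1,2,3}\cdot\ph_{4,12,3}\,H_{1,2}\,\ph_{12,4,3}^{-1}\,R_3\,\ph_{12,3,4}
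=\ph_{4,1,23}\,R_1\,\ph_{1,4,23}^{-1}\,H_{2,3}\,\ph_{1,23,4}\cdot\ph_{1,2,3}.
\end{equation}
Its left side is
\begin{align*}
&(\ph_{1,2,3}\,\ph_{4,12,3}\,\ph_{4,1,2})\,R_1\,\ph_{1,4,2}^{-1}\,R_2\,
(\ph_{1,2,4}\,\ph_{12,4,3}^{-1})\,R_3\,\ph_{12,3,4}\\
&=(\ph_{4,1,23}\,\ph_{14,2,3})\,R_1\,\ph_{1,4,2}^{-1}\,R_2\,
(\ph_{1,24,3}^{-1}\,\ph_{2,4,3}^{-1}\,\ph_{1,2,34})\,R_3\,\ph_{12,3,4}\\
&=\ph_{4,1,23}\,R_1\,(\ph_{14,2,3}\,\ph_{1,4,2}^{-1}\,\ph_{1,24,3}^{-1})\,
R_2\,\ph_{2,4,3}^{-1}\,R_3\,(\ph_{1,2,34}\,\ph_{12,3,4})\\
&=\ph_{4,1,23}\,R_1\,(\ph_{1,4,23}^{-1}\,\ph_{4,2,3})\,
R_2\,\ph_{2,4,3}^{-1}\,R_3\,(\ph_{2,3,4}\,\ph_{1,23,4}\,\ph_{1,2,3}),
\end{align*}
which is its right side. The first step uses \eqref{P} for $4123$ and $1243$,
the second uses \eqref{C}, and the third uses \eqref{P} for $1423$ and $1234$.

Now insert $H_{1,2}=R_{12}+D_{1,2}$ and $H_{2,3}=R_{23}+D_{2,3}$ in
\eqref{exact}. The terms $R_{12}$ and $R_{23}$ produce $H_{12,3}$ and
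$H_{1,23}$. Since every $\ph_{I,J,L}$ and $R_I$ has constant term $1$, we get
$$
\ph_{1,2,3}\,H_{12,3}+D_{1,2}\equiv H_{1,23}\,\ph_{1,2,3}+D_{2,3}
\mod\deg(n+1).
$$
Subtracting $\ph_{1,2,3}R_{123}=R_{123}\,\ph_{1,2,3}$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M}]
Put
$$
D(X,Y)=\ph(X,-X-Y)\,e^{\mu X/2}\,\ph(X,Y)^{-1}e^{\mu Y/2}\,\ph(-X-Y,Y)
-e^{\mu(X+Y)/2}.
$$
The sum $t_{I,J}+t_{I,4}+t_{J,4}$ commutes with each of its three terms.
By \eqref{shift} we may therefore replace $t_{I,J}$ by $-t_{I,4}-t_{J,4}$ in
$H_{I,J}$, so that
\begin{equation}\label{DIJ}
D_{I,J}=D(t_{I,4},t_{J,4}).
\end{equation}
Equation \eqref{hexagon} is $D_{1,2}=0$ with the indices $3$ and $4$
exchanged. By Lemma \ref{free} it is equivalent to $D=0$.

We have $D(X,X)=0$, because $\ph$ equals $1$ on commuting arguments. Each of
the three factors of $D$ involving $\ph$ is $1-c_2(\ph)[X,Y]$ mod $\deg3$, so
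$$
D\equiv\Bigl(\frac{\mu^2}{8}-3c_2(\ph)\Bigr)[X,Y]\mod\deg3.
$$
Thus $D=0$ requires $\mu^2=24c_2(\ph)$.

Conversely let $\mu^2=24c_2(\ph)$, so that $D\equiv0$ mod $\deg3$. Suppose
that $D\equiv0$ mod $\deg n$ for some $n\geqslant3$, and let $h$ be the part
of $D$ of degree $n$. Then $h(X,X)=0$, and Lemma \ref{key} and \eqref{DIJ} give
\begin{equation}\label{cocycle-t}
h(t_{14},t_{24})+h(t_{14}+t_{24},t_{34})
=h(t_{24},t_{34})+h(t_{14},t_{24}+t_{34}).
\end{equation}
By Lemma \ref{free} this is \eqref{cocycle}, and by Lemma \ref{vanish} we get
$h=0$. Induction on $n$ shows that $D=0$.

Finally, invert both sides of \eqref{hexagon-b}. The result is
\eqref{hexagon} for $-\mu$, with the indices $1,2,3$ replaced by $2,3,1$.
So \eqref{hexagon-b} is also equivalent to $\mu^2=24c_2(\ph)$.
\end{proof}

\begin{rem}
Identity \eqref{exact} has a simple meaning. Read $\ph$ as a change of
brackets and $R_I$ as moving the letter $4$ past $I$. Both sides of
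\eqref{exact} lead from $((12)3)4$ to $4(1(23))$ by moving $4$ past one letter
at a time. They differ only in the brackets used on the way, and the pentagon
makes this choice irrelevant.
\end{rem}

We also recover Furusho's Lie algebra statement \cite[Theorem 3]{F}, in the
form used in \cite{BD}.

\begin{cor}
Let $\psi$ be a Lie series over $k$ with $c_2(\psi)=0$ and
\begin{multline*}
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})\\
=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23}).
\end{multline*}
Then $\psi(X,Y)+\psi(Y,X)=0$, and $\psi(X,Y)+\psi(Y,Z)+\psi(Z,X)=0$ for
$Z=-X-Y$.
\end{cor}

\begin{proof}
Take $\Lambda=k[\epsilon]/(\epsilon^2)$, $\ph=1+\epsilon\psi$ and $\mu=0$.
Then $D=0$ reads $\psi(X,Y)=\psi(X,Z)+\psi(Z,Y)$. Adding the same equation
with $Y$ and $Z$ exchanged gives $\psi(Y,Z)+\psi(Z,Y)=0$. Both claims follow.
\end{proof}

\section{Proof of Theorem \ref{GT}}\label{s3}

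We now check that \eqref{P} and \eqref{C} have counterparts for braids, and
then repeat the argument of \S\ref{s2}.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Artin generators of the braid group
$B_4$. For $i<j$ put
$$
\sigma_{ij}=\sigma_{ji}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,
(\sigma_{j-1}\cdots\sigma_{i+1})^{-1},\qquad x_{ij}=\sigma_{ij}^2.
$$
These $x_{ij}$ are the generators used in \cite{Dr}. For a set $S$ of indices
let $T_S$ be the full twist on the strands in $S$. Explicitly, for $p<q<r$,
$$
T_p=1,\qquad T_{pq}=x_{pq},\qquad T_{pqr}=x_{pq}x_{pr}x_{qr},\qquad
T_{1234}=T_{123}\,x_{14}x_{24}x_{34}.
$$
We view $K_4(\bar k)$ inside the completion of $\bar k[K_4]$ along its
augmentation ideal, and ``mod $\deg n$'' now refers to the $n$-th power of
that ideal. We use three standard facts.
\begin{enumerate}
\item[(a)] $T_S$ commutes with $T_{S'}$ if $S\subset S'$. Also $T_{12}$
commutes with $T_{34}$, and $T_{14}$ with $T_{23}$.
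\item[(b)] $T_{pqr}=(\sigma_{pq}\sigma_{qr})^3$ for distinct $p,q,r$ in any
order.
\item[(c)] The associated graded algebra of $\bar k[K_4]$ is isomorphic,
after completion, to $U\mathfrak a_4$, by $x_{ij}-1\mapsto t_{ij}$
(\cite{K} together with \cite{Q}).
\end{enumerate}

Let $f$ satisfy \eqref{GT5}. By (c), the computation in degree $1$ made in
\S\ref{s2} shows that $f$ has no linear term in $X,Y$. Hence $f(a,b)=1$ for
commuting $a,b$, and
\begin{equation}\label{shift-f}
f(ac,b)=f(a,bc)=f(a,b)\quad\text{if $c$ commutes with $a$ and $b$.}
\end{equation}
Let $I,J,L$ be consecutive segments of one of the words $1234$, $1243$,
$1423$, $4123$, regarded as sets. In this section we put
$$
x_{I,J}=x_{J,I}=T_{I\cup J}T_I^{-1}T_J^{-1},\qquad
\ph_{I,J,L}=f(x_{I,J},x_{J,L}),\qquad R_I=x_{I,4}^{-m}.
$$
Note that $x_{I,4}$ is the product of the $x_{i4}$, $i\in I$, in increasing
order.

\begin{lem}\label{braid}
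These elements satisfy \eqref{P} and \eqref{C}. Consequently Lemma \ref{key}
holds for the errors $D_{I,J}$ formed from them by \eqref{error}.
\end{lem}

\begin{proof}
By (a) and \eqref{shift-f} we have $\ph_{I,J,L}=f(T_{I\cup J},T_{J\cup L})$,
so \eqref{C} follows from (a). Equation \eqref{GT5} is \eqref{P} for $1234$.
For $g=\sigma_3$, $\sigma_3\sigma_2$, $\sigma_3\sigma_2\sigma_1$, the
automorphism $b\mapsto gbg^{-1}$ sends $(\sigma_{12},\sigma_{23},\sigma_{34})$
to $(\sigma_{pq},\sigma_{qr},\sigma_{rs})$ with $pqrs=1243$, $1423$, $4123$
respectively. By (b) it sends $T_{12},T_{23},T_{34},T_{123},T_{234}$ to
$T_{pq},T_{qr},T_{rs},T_{pqr},T_{qrs}$. This gives the other three cases of
\eqref{P}. The proof of Lemma \ref{key} used only \eqref{P}, \eqref{C} and the
fact that all $\ph_{I,J,L}$ and $R_I$ are $1$ mod $\deg1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GT}]
As in \cite{F,BD}, the 2-cycle relation comes from a projection. Apply to
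\eqref{GT5} the homomorphism $B_4\to B_3$ given by
$\sigma_1,\sigma_3\mapsto\sigma_1$ and $\sigma_2\mapsto\sigma_2$. The elements
$x_{12}x_{13}=\sigma_1\sigma_2^2\sigma_1$ and
$x_{24}x_{34}=\sigma_3\sigma_2^2\sigma_3$ have the same image. The elements
$x_{13}x_{23}=\sigma_2\sigma_1^2\sigma_2$ and
$x_{23}x_{24}=\sigma_2\sigma_3^2\sigma_2$ both go to
$\sigma_2\sigma_1^2\sigma_2$, which commutes with $\sigma_1$. So three of the
five factors become $1$, and $f(x_{23},x_{12})f(x_{12},x_{23})=1$ in $K_3(k)$.
The quotient of $K_3$ by its center is free on $x_{12}$ and $x_{23}$, so
\eqref{GT2} follows.

With $x=e^X$, $y=e^Y$ and $z=(xy)^{-1}$, now put
$$
D(X,Y)=f(x,z)\,x^{-m}f(x,y)^{-1}y^{-m}f(z,y)-(xy)^{-m}.
$$
Taking inverses and using \eqref{GT2}, we see that $D=0$ is equivalent to
$$
f(y,z)y^mf(x,y)x^mf(z,x)=z^{-m},
$$
and hence to \eqref{GT3}. We have $D(X,X)=0$ and
$$
D\equiv\Bigl(\frac{m^2+m}{2}-3c_2(f)\Bigr)[X,Y]
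=\frac{\lambda^2-1-24c_2(f)}{8}\,[X,Y]\mod\deg3.
$$
So \eqref{GT3} requires $\lambda^2=24c_2(f)+1$.

Conversely assume this equality. For each of the four pairs $(I,J)$ in
\eqref{error} we have $x_{I,4}\,x_{J,4}=x_{I\cup J,4}$. By (a), the element
$$
x_{I,J}\,x_{I,4}\,x_{J,4}=T_{I\cup J\cup4}\,T_I^{-1}T_J^{-1}
$$
commutes with $x_{I,4}$ and $x_{J,4}$. By \eqref{shift-f} we may therefore
replace $x_{I,J}$ by $(x_{I,4}\,x_{J,4})^{-1}$ in $H_{I,J}$, so that
$D_{I,J}=D(\log x_{I,4},\log x_{J,4})$.

Suppose that $D\equiv0$ mod $\deg n$ with $n\geqslant3$, and let $h$ be its
part of degree $n$. Under (c) the leading term of $\log x_{I,4}$ is
$t_{I,4}$, so Lemma \ref{braid} gives \eqref{cocycle-t} again. Lemmas
\ref{free} and \ref{vanish} give $h=0$, and $D=0$ by induction.
\end{proof}

The remaining cases are deduced as in \cite[\S3]{F}. For a prime $l$, the
superscript $(l)$ denotes pro-$l$ completion.

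\begin{cor}
Let $f\in F_2^{(l)}$ satisfy \eqref{GT5} in $K_4^{(l)}$. Then \eqref{GT2}
holds, and \eqref{GT3} holds in $F_2(\overline{\mathbf Q}_l)$ for
$\lambda=\pm(24c_2(f)+1)^{1/2}$. The same is true, prime by prime, for
solutions of \eqref{GT5} in the pro-nilpotent completion $\prod_lF_2^{(l)}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{GT} with $k=\mathbf Q_l$, using the natural map
$K_4^{(l)}\to K_4(\mathbf Q_l)$ and the natural injection
$F_2^{(l)}\to F_2(\mathbf Q_l)$.
\end{proof}

\end{document}
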